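\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[text={160mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[bookmarks=true]{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fbar}{\overline{\mathbb F}}
\newcommand{\Tr}{\mathrm{Tr}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{Algorithm}[equation]{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ese}[equation]{Example}

\title{Elliptic curves of every rank over $\FF_q(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

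\begin{document}

\begin{abstract}
We prove that, for every finite field $\FF_q$ and every integer $r\ge 0$, there are infinitely many pairwise non-isogenous, non-isotrivial elliptic curves over $\FF_q(t)$ of Mordell--Weil rank exactly $r$, and we give an algorithm that produces their equations. The curves are $Y^2+B(t)XY=X(X-1)^2$ and their constant quadratic twists, where $B$ is a separable additive polynomial plus a constant. They all satisfy the conjecture of Birch and Swinnerton-Dyer. The main tool is a generalization of rank formulas of Pries--Ulmer and Griffon: the rank of the untwisted curve is one less than the number of irreducible factors of $B$.
\end{abstract}

\maketitle

\section{Introduction}

Deciding which integers occur as the rank of an elliptic curve over a given global field, and which occur infinitely often, is a basic problem in Diophantine geometry. Over $\QQ$ it is wide open: the existence of infinitely many curves of rank exactly $2$ was proved only recently, in \cite{Zyw25}.

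Let $q$ be a power of a prime $p$. Over $\FF_q(t)$ the rank is unbounded. This was shown in \cite{TS67} with isotrivial curves, and in \cite{Ulm02} with non-isotrivial ones, that is, with curves whose $j$-invariant is not constant. More precisely, by \cite[Theorem 9.2]{Ulm02}, if $d$ is coprime to $6$ and divides $p^n+1$ for some $n$, then the curve $y^2+xy=x^3-t^d$ has rank
\begin{equation}\label{eq:kummer}
\sum_{e\mid d,\ e>1}\frac{\varphi(e)}{o_e(q)}
\end{equation}
over $\FF_q(t)$, where $\varphi$ is Euler's function and $o_e(q)$ is the order of $q$ modulo $e$. Formulas of the same shape hold in other Kummer towers, see for example \cite{CHU14}. The values taken by such sums depend on problems in the style of Artin's conjecture on primitive roots. For instance, if $q$ is a primitive root modulo $\ell^2$ for a prime $\ell\ge5$, then $d=\ell^r$ gives one curve of each rank $r$. Such an $\ell$ is easily found for a small prime $q$. However, it is not known to exist for every prime $q$, and it never exists when $q$ is a square. Exact ranks are also known in Artin--Schreier towers \cite{PU16}, \cite{Gri19}, where they grow exponentially from one layer to the next.

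Here we solve the problem for all the fields $\FF_q(t)$, with no unproved hypothesis.

\begin{thm}\label{th:main}
Let $q$ be a prime power and let $r\ge0$ be an integer. There are infinitely many pairwise non-isogenous, non-isotrivial elliptic curves $E$ over $\FF_q(t)$ such that
\[
\rk E(\FF_q(t))=r
\]
and such that the conjecture of Birch and Swinnerton-Dyer holds for $E$.
\end{thm}

It follows that every $r$ is a rank over $k(t)$ whenever $k$ is a finitely generated field of positive characteristic (Corollary \ref{cor:fg}). Our method does not settle the same problem over $\Fbar_p(t)$, or over global function fields of positive genus.

The proof has two steps. We first consider the curves
\[
Y^2+B(t)XY=X(X-1)^2,
\]
where $B$ is any separable additive polynomial plus a constant, and we express their rank in terms of the factorization of $B$ (Theorem \ref{th:rank}). We then construct polynomials $B$ with a prescribed number of irreducible factors. The advantage over \eqref{eq:kummer} is the following. On the $e$-th roots of unity Frobenius is forced to act as multiplication by $q$, whose order we do not control. On the roots of an additive polynomial it can be made to act as multiplication by any element of $\FF_{p^n}^\times$ that generates the field $\FF_{p^n}$, so we can choose the number of orbits in advance.

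The first step builds on earlier work. Pries and Ulmer \cite{PU16}, adapting a construction of Berger \cite{Ber08}, dominate the surfaces $f(x)-g(y)=t^{p^a}-t$ by products of curves, and one of the families whose rank they compute is essentially ours with $B=t^{p^a}-t$. Griffon \cite{Gri19} expresses the $L$-functions of that family through Kloosterman sums, for $p$ odd and $B=t^{q^a}-t$. We carry both arguments over to all $B$ as above and to all characteristics. The second step rests on Ore's correspondence between additive polynomials and modules over a polynomial ring \cite{Ore34}. As far as we know, its use to prescribe the rank, and Theorem \ref{th:main}, are new.

The plan of the paper is the following. Section \ref{sec:not} defines our curves and describes their fibres. In Section \ref{sec:L} we compute their $L$-functions and their ranks. Section \ref{sec:alg} contains the algorithm and the proof of Theorem \ref{th:main}. In Section \ref{sec:asympt} we estimate how many curves of a given rank are obtained, and Section \ref{sec:table} lists some short equations.

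\section{Elliptic curves of affine type}\label{sec:not}

We say that $B\in\FF_q[t]$ is \emph{affine} if
\begin{equation}\label{eq:affine}
B(t)=A(t)+c,\qquad A(t)=\sum_{i=0}^{d}c_it^{p^i},\qquad c,c_i\in\FF_q,\quad c_0c_d\ne0,\quad d\ge0.
\end{equation}
The polynomial $A$ is additive. The derivative of $B$ is the nonzero constant $c_0$, so $B-u$ is squarefree for every $u\in\Fbar_q$. We denote by $\omega(B)$ the number of monic irreducible factors of $B$ in $\FF_q[t]$, and by $\omega_{\mathrm{ev}}(B)$ the number of those of even degree.

For an element $u$ of any field, let $\mathcal W_u$ be the projective Weierstrass cubic
\[
\mathcal W_u\colon\quad Y^2+uXY=X(X-1)^2.
\]
Its invariants are $c_4(\mathcal W_u)=u^4-16u^2+16$ and $\Delta(\mathcal W_u)=u^2(u^2-16)$. Given an affine polynomial $B$, we define two elliptic curves over $\FF_q(t)$:
\[
E_B:=\mathcal W_{B(t)},\qquad E'_B:=\text{the quadratic twist of $E_B$ by }\FF_{q^2}(t)/\FF_q(t).
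\]
Their $j$-invariant has a pole of order $8\deg B$ at $t=\infty$, so they are not isotrivial.

\begin{lem}\label{lem:reduction}
The equation $\mathcal W_{B(t)}$ is minimal at every finite place of $\FF_q(t)$, and the finite places of bad reduction are the zeros of $B(B^2-16)$. At $t=\infty$ the curve $E_B$ has split multiplicative reduction.
\end{lem}

\begin{proof}
The polynomials $B$ and $B\pm4$ are squarefree. Hence the discriminant $B^2(B-4)(B+4)$ has valuation at most $4<12$ at each finite place. The substitution $(X,Y)=(B^2X_1,B^3Y_1)$ gives
\[
Y_1^2+X_1Y_1=X_1(X_1-B^{-2})^2,
\]
which reduces at $t=\infty$ to the split nodal cubic $Y_1^2+X_1Y_1=X_1^3$.
\end{proof}

The cubic $\mathcal W_u$ has a classical second model, in which the variables are separated:
\[
\mathcal T_u\colon\quad x+\frac1x+y+\frac1y=u,\qquad xy\ne0.
\]

\begin{lem}\label{lem:toric}
The map $(x,y)\mapsto(X,Y)=(-xy,\,x(1+xy))$ is an isomorphism from the open subset $xy\ne-1$ of $\mathcal T_u$ onto the affine open subset $X\ne0,1$ of $\mathcal W_u$. If $u\in\FF_{q^n}$, then
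\begin{equation}\label{eq:trace}
a_n(u):=q^n+1-\#\mathcal W_u(\FF_{q^n})=q^n-3-\#\mathcal T_u(\FF_{q^n})+q^n\delta(u),
\end{equation}
where $\delta(0)=1$ and $\delta(u)=0$ for $u\neq0$.
\end{lem}

\begin{proof}
The equation of $\mathcal T_u$ can be written as $(x+y)\bigl(1+\frac1{xy}\bigr)=u$. In the coordinates $x$ and $X=-xy$ it becomes
\[
(x^2-X)(X-1)=uXx.
\]
When $X\neq1$ we multiply by $X-1$ and set $Y=x(1-X)$, which gives the equation of $\mathcal W_u$. Conversely, a point of $\mathcal W_u$ with $X\ne0,1$ has $Y\ne0$, and it comes from $x=Y/(1-X)$, $y=-X/x$.

We count the remaining points over $\FF_{q^n}$. On $\mathcal T_u$ there are $(q^n-1)\delta(u)$ points with $xy=-1$. On $\mathcal W_u$ there are the point at infinity, one point with $X=0$, and $2-\delta(u)$ points with $X=1$. Therefore $\#\mathcal W_u(\FF_{q^n})=\#\mathcal T_u(\FF_{q^n})+4-q^n\delta(u)$.
\end{proof}

\section{$L$-functions and a generalization of the Pries--Ulmer rank formula}\label{sec:L}

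Let $E$ be an elliptic curve over $\FF_q(t)$. For $\tau\in\PP^1(\Fbar_q)$, let $\tilde E_\tau$ be the reduction at $\tau$, possibly singular, of a Weierstrass equation that is minimal there. In the variable $T=q^{-s}$, the Euler product of the $L$-function of $E$ is equivalent to
\begin{equation}\label{eq:logL}
\log L(E,T)=\sum_{n\ge1}S_n\frac{T^n}{n},\qquad S_n:=\sum_{\tau\in\PP^1(\FF_{q^n})}\bigl(q^n+1-\#\tilde E_\tau(\FF_{q^n})\bigr).
\end{equation}

Fix a nontrivial character $\psi\colon\FF_p\to\overline\QQ^\times$ and set $\psi_n:=\psi\circ\Tr_{\FF_{q^n}/\FF_p}$. Let $a\in\Fbar_q^\times$ have degree $m=m(a)$ over $\FF_q$. By the theory of Kloosterman sums (see \cite[Theorem 5.43 and its proof]{LN97}), which is valid in every characteristic, there are algebraic integers $\alpha_a,\beta_a$ such that
\begin{equation}\label{eq:kloos}
\alpha_a\beta_a=q^m,\qquad \sum_{x\in\FF_{q^{ms}}^\times}\psi_{ms}\Bigl(ax+\frac ax\Bigr)=-\alpha_a^s-\beta_a^s\quad\text{for all }s\ge1.
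\end{equation}
For $B$ as in \eqref{eq:affine}, we set $\varepsilon_a:=\psi_m(-ac)$ and
\[
W:=\Bigl\{a\in\Fbar_q:\ \sum_{i=0}^d(c_ia)^{p^{d-i}}=0\Bigr\}.
\]
Since $c_0c_d\neq0$, the set $W$ has $p^d=\deg B$ elements, and it is stable under $a\mapsto a^q$. The root of unity $\varepsilon_a$ and the unordered pair $\{\alpha_a,\beta_a\}$ depend only on the orbit $[a]$ of $a$ under this map. The key lemma splits the $L$-function into a factor that records the factorization of $B$ and a factor made of Kloosterman sums.

\begin{lem}\label{lem:L}
For every affine polynomial $B\in\FF_q[t]$ we have
\begin{equation}\label{eq:L}
L(E_B,T)=\frac{\prod_{\pi\mid B}\bigl(1-(qT)^{\deg\pi}\bigr)}{1-qT}\cdot\prod_{[a]}\bigl(1-\varepsilon_a\alpha_a^2T^{m(a)}\bigr)\bigl(1-\varepsilon_a\beta_a^2T^{m(a)}\bigr),
\end{equation}
where $\pi$ runs over the monic irreducible factors of $B$ and $[a]$ runs over the orbits in $W\setminus\{0\}$. This is a polynomial of degree $3(\deg B-1)$, and
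\[
\ord_{T=1/q}L(E_B,T)=\omega(B)-1.
\]
\end{lem}

\begin{proof}
Fix $n\ge1$ and write $\Tr$ for $\Tr_{\FF_{q^n}/\FF_p}$. For $a,\tau\in\FF_{q^n}$ we have
\[
\Tr\bigl(aA(\tau)\bigr)=\Tr\Bigl(\tau^{p^d}\sum_{i=0}^d(c_ia)^{p^{d-i}}\Bigr).
\]
So the character $v\mapsto\psi_n(av)$ is trivial on $A(\FF_{q^n})$ exactly when $a$ lies in $W_n:=W\cap\FF_{q^n}$. The kernel and the cokernel of $A$ on $\FF_{q^n}$ have the same order. Hence orthogonality gives, for each $u\in\FF_{q^n}$,
\begin{equation}\label{eq:fibres}
\#\{\tau\in\FF_{q^n}:B(\tau)=u\}=\sum_{a\in W_n}\psi_n\bigl(a(u-c)\bigr).
\end{equation}
By Lemma \ref{lem:reduction}, a finite point $\tau$ contributes $a_n(B(\tau))$ to $S_n$, and $\tau=\infty$ contributes $1$. Thus
\[
S_n=1+\sum_{a\in W_n}\psi_n(-ac)\sum_{u\in\FF_{q^n}}a_n(u)\psi_n(au).
\]
We evaluate the inner sum with \eqref{eq:trace}. For $a=0$ it equals
\[
q^n(q^n-3)-(q^n-1)^2+q^n=-1,
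\]
which cancels the contribution of $\infty$. For $a\ne0$, writing $s=n/m(a)$ and using \eqref{eq:kloos}, it equals
\[
q^n-\Bigl(\sum_{x\in\FF_{q^n}^\times}\psi_n\Bigl(ax+\frac ax\Bigr)\Bigr)^2=q^n-(\alpha_a^s+\beta_a^s)^2=-q^n-\alpha_a^{2s}-\beta_a^{2s}.
\]
Moreover $\psi_n(-ac)=\varepsilon_a^s$. Equation \eqref{eq:fibres} with $u=0$ says that $\sum_{a\in W_n}\psi_n(-ac)$ is the number of roots of $B$ in $\FF_{q^n}$. Grouping these roots, and the elements $a$, into orbits, we obtain
\[
S_n=q^n-q^n\sum_{\substack{\pi\mid B\\ \deg\pi\mid n}}\deg\pi-\sum_{\substack{[a]\\ m(a)\mid n}}m(a)\Bigl((\varepsilon_a\alpha_a^2)^{n/m(a)}+(\varepsilon_a\beta_a^2)^{n/m(a)}\Bigr).
\]
Since $\log(1-\gamma T^m)=-\sum_{m\mid n}m\gamma^{n/m}T^n/n$, this proves \eqref{eq:L}. The first factor in \eqref{eq:L} has degree $\deg B-1$ and the second has degree $2(\#W-1)$.

The first factor vanishes at $T=1/q$ to order $\omega(B)-1$. It remains to show that the second does not vanish there. Let $v$ be a valuation of $\overline\QQ$ above $p$, normalized by $v(q)=1$. The values of $\psi$ are $p$-th roots of unity, so they are congruent to $1$ modulo the maximal ideal of $v$. Then \eqref{eq:kloos} with $s=1$ gives
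\[
\alpha_a+\beta_a\equiv-(q^{m(a)}-1)\equiv1.
\]
Together with $\alpha_a\beta_a=q^{m(a)}$, this forces $\{v(\alpha_a),v(\beta_a)\}=\{0,m(a)\}$. Therefore $\varepsilon_a\alpha_a^2q^{-m(a)}$ and $\varepsilon_a\beta_a^2q^{-m(a)}$ have valuation $\pm m(a)\neq 0$, and neither of them is $1$.
\end{proof}

To pass from the order of vanishing to the rank we use the following known result.

\begin{thm}[Tate]\label{th:tate}
Let $E$ be an elliptic curve over $\FF_q(t)$ and let $\mathcal E\to\PP^1$ be the associated elliptic surface. Suppose that there is a dominant rational map $C_1\times C_2\dashrightarrow\mathcal E$ over $\FF_q$, where $C_1,C_2$ are geometrically integral curves. Then $\rk E(\FF_q(t))=\ord_{T=1/q}L(E,T)$.
\end{thm}

This combines \cite{Tat66a} and \cite{Tat66b}; an exposition is in \cite[Lectures 2 and 3]{Ulm11}. For any elliptic curve over $\FF_q(t)$, the equality of the rank and the order of vanishing implies that the Tate--Shafarevich group is finite and that the full conjecture of Birch and Swinnerton-Dyer holds, see \cite{Tat66b}, \cite{Mil75} and \cite{KT03}.

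\begin{thm}\label{th:rank}
For every affine polynomial $B\in\FF_q[t]$, the curves $E_B$ and $E'_B$ satisfy the conjecture of Birch and Swinnerton-Dyer, and
\[
\rk E_B(\FF_q(t))=\omega(B)-1,\qquad \rk E'_B(\FF_q(t))=\omega_{\mathrm{ev}}(B).
\]
\end{thm}

\begin{proof}
As in \cite{PU16}, consider the affine curves
\[
C_1\colon\ A(w)=x+\frac1x,\qquad C_2\colon\ A(z)=y+\frac1y-c.
\]
Any solution $w$ of the first equation has valuation $-1/\deg A$ above the place $x=0$ of $\Fbar_q(x)$. So that equation is irreducible over $\Fbar_q(x)$, and $C_1$ is geometrically integral. The same holds for $C_2$. Since $A$ is additive, the formula $(x,w,y,z)\mapsto(x,y,w+z)$ defines a morphism from $C_1\times C_2$ to the surface
\[
x+\frac1x+y+\frac1y=B(t).
\]
This morphism is surjective on geometric points: given $(x,y,t)$, choose $w$ with $A(w)=x+1/x$ and put $z=t-w$. By Lemma \ref{lem:toric}, the open subset $xy\neq-1$ of this surface is isomorphic to a dense open subset of the Weierstrass model of $E_B$. Hence Theorem \ref{th:tate} applies, and Lemma \ref{lem:L} gives the statements about $E_B$.

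The polynomial $B$ is also affine over $\FF_{q^2}$, so the same statements hold for $E_B$ over $\FF_{q^2}(t)$. Over $\FF_{q^2}$, each irreducible factor of $B$ of even degree splits into two, and the others remain irreducible. Therefore
\[
\rk E'_B(\FF_q(t))=\rk E_B(\FF_{q^2}(t))-\rk E_B(\FF_q(t))=\omega_{\mathrm{ev}}(B).
\]
Finally, $L(E_B/\FF_{q^2}(t),T^2)=L(E_B,T)L(E'_B,T)$, so $L(E'_B,T)$ vanishes at $T=1/q$ to the same order $\omega_{\mathrm{ev}}(B)$.
\end{proof}

\section{Prescribing the rank}\label{sec:alg}

By Theorem \ref{th:rank}, we have to find affine polynomials with a given number of irreducible factors, or with a given number of factors of even degree. We first choose the action of Frobenius on the roots, and then we recover the polynomial from it. We regard $\Fbar_q$ as a module over the polynomial ring $\FF_p[\sigma]$, with $\sigma$ acting by $z\mapsto z^q$. The next lemma is an affine form of Ore's correspondence (compare \cite{Ore34} and \cite[Section 3.4]{LN97}).

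\begin{lem}\label{lem:ore}
Let $G\in\FF_p[\sigma]$ be monic with $G(0)\ne0$, and let
\[
M:=\FF_p[\sigma]/\bigl((\sigma-1)G\bigr),\qquad Z:=\{h\in M: h(1)=1\}.
\]
There is a monic affine polynomial $B_G\in\FF_q[t]$ of degree $p^{\deg G}$ whose set of roots, with the action of $z\mapsto z^q$, is isomorphic to $Z$ with multiplication by $\sigma$. Moreover, $B_G$ determines $G$.
\end{lem}

\begin{proof}
Since $\sigma$ is a unit of the finite ring $M$, there is $N\geq1$ such that $(\sigma-1)G$ divides $\sigma^N-1$. Let $\nu$ generate a normal basis of $\FF_{q^N}$ over $\FF_q$. Its annihilator in $\FF_p[\sigma]$ is generated by $\sigma^N-1$. So the annihilator of
\[
z:=\frac{\sigma^N-1}{(\sigma-1)G}\,\nu
\]
is generated by $(\sigma-1)G$, and $h\mapsto hz$ embeds the module $M$ in $\Fbar_q$. Let $V$ be the image of $(\sigma-1)M$. It is an $\FF_p$-subspace of dimension $\deg G$, and the image of $Z$ is the coset $z+V$.

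The polynomial $A(t):=\prod_{v\in V}(t-v)$ is separable, and it is additive because $V$ is a subgroup of $\Fbar_q$ (see \cite[Theorem 3.52]{LN97}). We set
\[
B_G(t):=\prod_{\zeta\in z+V}(t-\zeta)=A(t)-A(z).
\]
The set $Z$ is stable under $\sigma$, so $B_G$ has coefficients in $\FF_q$, and it is affine. Finally, $V$ is the set of differences of roots of $B_G$, and $G$ is the monic generator of the annihilator of $V$.
\end{proof}

\begin{rem}\label{rem:prime}
If $q=p$ and $G=\sum_i g_i\sigma^i$, one can take $B_G=\sum_i g_it^{p^i}-1$. Indeed $\sum_i g_it^{p^i}$ is monic of degree $\#V$ and vanishes on $V$, so it equals $A$. The element $A(z)=Gz$ is nonzero and fixed by $\sigma$, so it becomes $1$ after multiplying $z$ by an element of $\FF_p^\times$.
\end{rem}

For an integer $k\ge0$, let $s(k)$ be the least integer $s\ge0$ such that $p^s\ge k+1$.

\begin{lem}\label{lem:orbits}
Let $\theta\ne0,1$ generate the field $\FF_{p^n}$ over $\FF_p$, let $f\in\FF_p[\sigma]$ be its minimal polynomial, let $m$ be its multiplicative order, and put $i:=(p^n-1)/m$. Let $k\ge0$, $s:=s(k)$ and $G:=f\cdot(\sigma-1)^k$. Then $B_G$ is the product of
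\[
p^{k-s}\text{ irreducible factors of degree }p^s\qquad\text{and}\qquad ip^{k-s}\text{ irreducible factors of degree }mp^s.
\]
\end{lem}

\begin{proof}
The degrees of the irreducible factors are the lengths of the orbits of $\sigma$ on $Z$. Since $f(1)\ne0$, the Chinese Remainder Theorem gives
\[
Z\cong\FF_{p^n}\times U,\qquad U:=\{h\in\FF_p[\sigma]/(\sigma-1)^{k+1}:h(1)=1\},
\]
with $\sigma$ acting as multiplication by $(\theta,\sigma)$. The set $U$ is a multiplicative group of order $p^k$. The element $\sigma\in U$ has order $p^s$, because $\sigma^{p^e}-1=(\sigma-1)^{p^e}$ for every $e$. Hence all the orbits in $\{0\}\times U$ have length $p^s$. The complement is the group $\FF_{p^n}^\times\times U$, of order $imp^k$. In it $(\theta,\sigma)$ has order $mp^s$, as $p\nmid m$, so all the remaining orbits have length $mp^s$.
\end{proof}

The function $k\mapsto k-s(k)$ vanishes at $0$, is unbounded, and increases by $0$ or $1$ at each step. It therefore takes every non-negative integer value, which is what the first step below requires.

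\begin{Algorithm}\label{alg:alg} \emph{Constructing an elliptic curve of rank $r\ge1$ over $\FF_q(t)$.}
\begin{enumerate}
\item Define a positive integer $i$ coprime to $p$ and an integer $k\ge0$ as follows.
\begin{enumerate}
\item If $p\nmid r$, set $i:=r$ and $k:=0$.
\item If $p$ is odd and $p\mid r$, write $r=ip^j$ with $p\nmid i$, and let $k$ be the least integer such that $k-s(k)=j$.
\item If $p=2$ and $r$ is even, set $i:=r-1$ and $k:=1$.
\end{enumerate}
\item Choose $n$ such that $p^n>\max(i^2,2)$ and such that $m:=(p^n-1)/i$ is an integer, which is even if $p$ is odd.
\item Choose $\theta\in\FF_{p^n}^\times$ of order $m$, and compute its minimal polynomial $f$ over $\FF_p$.
\item Compute $B:=B_G$ for $G=f\cdot(\sigma-1)^k$, using Lemma \ref{lem:ore}.
\item Return $E_B$ in case \textup{(a)}, and $E'_B$ in cases \textup{(b)} and \textup{(c)}.
\end{enumerate}
\end{Algorithm}

\begin{prop}\label{prop:correct}
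There is an integer $n_0\geq 1$ such that every large multiple $n$ of $n_0$ is allowed in step \textup{(2)}. For all the allowed choices, Algorithm \ref{alg:alg} returns a curve of rank $r$.
\end{prop}

\begin{proof}
We take for $n_0$ the order of $p$ modulo $2i$ if $p$ is odd, and modulo $i$ if $p=2$.

Since $p^n-1\ge i^2$, we have $m\ge i$, hence $m\ge\sqrt{p^n-1}>p^{n/2}-1$. So $\theta$ lies in no proper subfield of $\FF_{p^n}$. The same inequality and $p^n>2$ give $m>1$, so $\theta\ne1$. Thus Lemma \ref{lem:orbits} applies, and we conclude with Theorem \ref{th:rank} in each case.

Case (a). Here $k=s=0$, so $\omega(B)=1+i$ and $E_B$ has rank $i=r$.

Case (b). Here $p^s$ is odd and $mp^s$ is even, so $E'_B$ has rank $\omega_{\mathrm{ev}}(B)=ip^{k-s}=r$.

Case (c). Here $k=s=1$, so $B$ has one factor of degree $2$ and $i$ factors of degree $2m$. Hence $E'_B$ has rank $\omega_{\mathrm{ev}}(B)=1+i=r$.
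\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $r\ge1$ we run Algorithm \ref{alg:alg} with infinitely many values of $n$. For $r=0$ we take $E'_B$ with $B=t^{q^a}-t$ and $a$ odd: the degree of every irreducible factor of $B$ divides $a$, so $\omega_{\mathrm{ev}}(B)=0$. In both cases we get non-isotrivial curves of rank $r$ with $\deg B$ arbitrarily large, and they satisfy the conjecture of Birch and Swinnerton-Dyer by Theorem \ref{th:rank}. Since $L(E'_B,T)=L(E_B,-T)$, their $L$-functions have degree $3(\deg B-1)$ by Lemma \ref{lem:L}. Isogenous curves have the same $L$-function, so different values of $\deg B$ give curves that are not isogenous over $\FF_q(t)$.
\end{proof}

\begin{cor}\label{cor:fg}
Let $k$ be a field of characteristic $p$ in which the algebraic closure of $\FF_p$ is finite, for instance a finitely generated field. Then every integer $r\ge0$ is the rank of infinitely many non-isotrivial elliptic curves over $k(t)$, with distinct $j$-invariants.
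\end{cor}

\begin{proof}
Let $\FF_q$ be the algebraic closure of $\FF_p$ in $k$. The curves $E$ in the previous proof have $j$-invariants with poles of unbounded order at infinity, so it is enough to show that $E(k(t))=E(\FF_q(t))$. Embed $k$ in an uncountable algebraically closed field $\Omega$. Since $E$ is not isotrivial, the group $E(\Omega(t))$ is finitely generated by the Lang--N\'eron theorem \cite{LaNe59}, hence countable. Write the coordinates of a point of $E(k(t))$ as reduced fractions with monic denominators. If one of the coefficients were transcendental over $\FF_q$, the point would have an uncountable orbit under $\mathrm{Aut}(\Omega/\FF_q)$. So all the coefficients lie in $k\cap\Fbar_q=\FF_q$.
\end{proof}

\begin{ese}
We construct a curve of rank $7$ over $\FF_2(t)$. We are in case (a), with $i=7$ and $k=0$. We can take $n=6$, so that $m=9$ and $f=\sigma^6+\sigma^3+1$. Remark \ref{rem:prime} gives $B=t^{64}+t^8+t+1$, which is the product of $t+1$ and of seven irreducible polynomials of degree $9$. Hence
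\[
Y^2+(t^{64}+t^8+t+1)XY=X^3+X
\]
has rank $7$ over $\FF_2(t)$.
\end{ese}

\begin{ese}
We construct a curve of rank $9$ over $\FF_3(t)$. We are in case (b), with $i=1$ and $j=2$, so $k=4$ and $s=2$. We can take $n=1$, so that $m=2$ and $f=\sigma+1$. Then $G=(\sigma+1)(\sigma-1)^4=\sigma^5-\sigma^3-\sigma^2+1$ and
\[
B=t^{243}-t^{27}-t^9+t-1.
\]
This polynomial has nine irreducible factors of degree $9$ and nine of degree $18$. Completing the square in the equation of $E_B$ and twisting by the non-square $-1$, we find that
\[
-Y^2=X^3+(B^2+1)X^2+X
\]
has rank $9$ over $\FF_3(t)$.
\end{ese}

\section{Counting the curves of a given rank}\label{sec:asympt}

So far we have used one element $\theta$ for each $n$. Using all of them gives a quantitative form of Theorem \ref{th:main}. We measure a non-isotrivial elliptic curve over $\FF_q(t)$ by the degree of its $L$-function, which is the degree of its conductor minus $4$.

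\begin{prop}
For every prime power $q$ and every $r\ge1$ there is a constant $\kappa>0$ with the following property. For all large $D$, at least
\[
\frac{\kappa D}{\log D\,\log\log D}
\]
isogeny classes of non-isotrivial elliptic curves over $\FF_q(t)$ have rank $r$ and an $L$-function of degree at most $D$.
\end{prop}

\begin{proof}
The integers $i$, $k$ and $n_0$ of Section \ref{sec:alg} depend only on $p$ and $r$. Let $n$ be the largest multiple of $n_0$ such that $3p^{n+k}\le D$. For $D$ large this $n$ is allowed in Algorithm \ref{alg:alg}, and $m\gg D$, where the implied constants depend only on $p$ and $r$. The elements $\theta$ of order $m$ have
\[
\frac{\varphi(m)}{n}\gg\frac{D}{\log D\,\log\log D}
\]
distinct minimal polynomials, by \cite[Theorem 328]{HW08}. By Lemma \ref{lem:ore} these give as many distinct monic polynomials $B$ of degree $p^{n+k}$. Each of them gives a curve of rank $r$ whose $L$-function has degree $3(p^{n+k}-1)\le D$.

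Isogenous curves have the same places of bad reduction, and a constant twist does not change these places. By Lemma \ref{lem:reduction}, they determine $B$ if $p=2$. If $p$ is odd they determine the monic squarefree polynomial $B^3-16B$, which leaves at most three possibilities for $B$. So each isogeny class contains at most three of our curves.
\end{proof}

\section{Short equations}\label{sec:table}

Algorithm \ref{alg:alg} is designed to work for all $q$ and $r$, and it does not always return the smallest affine polynomial. Table \ref{tab:small} collects short equations for $q\le4$ and $1\le r\le6$. In the last column, $d^{\,e}$ means that $B$ has $e$ irreducible factors of degree $d$ over $\FF_q$. The rank $r$ follows from this column and Theorem \ref{th:rank}.

\begin{table}[ht]
\[
\begin{array}{c|c|l|c|l}
q & r & B & \text{curve} & \text{factors of }B\\
\toprule
2 & 1 & t^2+t & E_B & 1^2\\
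2 & 2 & t^4+t & E_B & 1^2,\ 2^1\\
2 & 3 & t^8+t & E_B & 1^2,\ 3^2\\
2 & 4 & t^{32}+t+1 & E'_B & 2^1,\ 10^3\\
2 & 5 & t^{16}+t & E_B & 1^2,\ 2^1,\ 4^3\\
2 & 6 & t^{64}+t+1 & E'_B & 4^1,\ 12^5\\
\midrule
3 & 1 & t^3+t & E_B & 1^1,\ 2^1\\
3 & 2 & t^3-t & E_B & 1^3\\
3 & 3 & t^9-t & E'_B & 1^3,\ 2^3\\
3 & 4 & t^9+t^3+t & E_B & 1^3,\ 3^2\\
3 & 5 & t^9-t & E_B & 1^3,\ 2^3\\
3 & 6 & t^{27}-t^9+t^3-t & E'_B & 1^3,\ 4^6\\
\midrule
4 & 1 & t^2+t & E_B & 1^2\\
4 & 2 & t^4+t+1 & E'_B & 2^2\\
4 & 3 & t^4+t & E_B & 1^4\\
4 & 4 & t^8+t^4+t^2+t+1 & E'_B & 2^4\\
4 & 5 & t^{16}+t^4+t & E_B & 1^1,\ 3^5\\
4 & 6 & t^{16}+t & E'_B & 1^4,\ 2^6
\end{array}
\]
\caption{Elliptic curves of rank $r$ over $\FF_q(t)$, for $q\le 4$ and $1\le r\le6$.}\label{tab:small}
\end{table}

\end{document}
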